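\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathbb I}
\newcommand{\Mk}{\mathcal M}
\newcommand{\Kk}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Ord}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Quantum walk search for exceptional configurations: optimal coins and a limit for every coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Certain arrangements of marked vertices, called {\it exceptional configurations}, defeat the standard coins of quantum walk search. Giri found numerically that a coin $\mathcal C_G$, which flips the sign of the marked self-loops only, finds the two known types, and concluded that such configurations are a defect of particular coins. We determine how far this is true. We prove that $\mathcal C_G$ finds every configuration on every connected graph with probability arbitrarily close to one, and that on the two-dimensional grid its worst-case running time is optimal. We then allow only $T$ steps, where $100\sqrt H\le T\le H$ and $H$ bounds the classical hitting time. The best success probability that a time-independent coin can guarantee is $\Theta(\log(T/\sqrt H)/\log H)$. An absorbing variant of $\mathcal C_G$ attains this value on every graph, and $\mathcal C_G$ itself attains it for $T=\Theta(\sqrt H)$. The upper bound comes from a third type of exceptional configuration on the grid, which is hard for every coin at the marked vertices, of any dimension. This configuration also disproves a conjecture of Ambainis, Gily\'en, Jeffery and Kokainis on interpolated quantum walks.
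\end{abstract}

\maketitle

\section{Introduction}\label{sec:in}

Grover's algorithm \cite{grover} finds a marked item among $N$ with $\Ord(\sqrt N)$ queries. When the items are the vertices of a graph and amplitude can move only along edges, the natural tool is the quantum walk. Coined walks find a single marked vertex in $\Ord(\sqrt N)$ steps on the hypercube \cite{skw} and in $\Ord(\sqrt N\log N)$ steps on the two-dimensional grid \cite{akr}. The latter drops to $\Ord(\sqrt{N\log N})$ with an ancilla \cite{tulsi} or with weighted self-loops, as in the lackadaisical walk \cite{wong,hy}. Li \cite{li} recently proved that this is optimal. He also showed that with $M=o(N)$ marked vertices the worst-case cost of local search on the grid is $\Theta(\sqrt{N\log(N/M)})$.

With several marked vertices the usual coins can fail completely. Adjacent pairs, and blocks tiled by such pairs, are missed by the Grover and lackadaisical coins \cite{nr,ns,nahi}, because the initial state is close to a stationary state \cite{pvw}. A marked diagonal is missed by the SKW coin \cite{ar}. Following ref.~\cite{giri}, we call these {\it exceptional configurations} I and II. Giri introduced a coin $\mathcal C_G$ which flips the sign of the self-loops at the marked vertices \cite{giriepjd}. His simulations on the grid and the hypercube \cite{giri} show that it finds both types, and he argued from this that exceptional configurations can be removed by a suitable choice of coin. To our knowledge no lower bound on the success probability of $\mathcal C_G$ has been proved.

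A second line of work measures quantum search against the classical hitting time $\HT$. Marked vertices can be detected in $\Ord(\sqrt{\HT})$ steps \cite{szegedy}. They can be found in $\Ord(\sqrt{\HT^+})$ steps \cite{kmor,dh}, where the extended hitting time $\HT^+$ may be much larger than $\HT$. They can also be found in $\sqrt{\HT}$ steps up to logarithmic factors, on the grid \cite{hk} and on every graph \cite{agjk,agj,acnr}. Ambainis, Gily\'en, Jeffery and Kokainis conjectured that a plain walk is enough: for every marked set of stationary probability below $1/2$, their interpolated walk should succeed with probability $\Omega(1)$ for some value of its parameter and some time $t=\Ord(\sqrt{\HT})$ \cite[Sec.~4.1]{agjk}. Apers, Gily\'en and Jeffery \cite{agj} confirmed this up to logarithmic factors. The interpolated walk is itself a coined walk with a modified coin at the marked vertices. Both lines of work therefore lead to the same question: how well can the best coin do on the worst configuration?

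In this article we answer this question up to constant factors. On any graph, $\mathcal C_G$ finds any configuration with probability as close to one as desired (Theorem~\ref{th:high}), and on the grid it matches Li's bound. This proves the observation of ref.~\cite{giri} for all configurations. Within $\Ord(\sqrt{\HT})$ steps, $\mathcal C_G$ succeeds with probability $\Omega(1/\log\HT)$ (Theorem~\ref{th:CG}). An absorbing variant raises this to $\Omega(\log(T/\sqrt{\HT})/\log T)$ in $T$ steps (Theorem~\ref{th:CA}). Our main result, Theorem~\ref{th:III}, shows that no coin does better. We construct configurations on the grid for which {\it every} coin has success probability $\Ord(\log(2+t/\sqrt{\HT})/\log\HT)$ after $t$ steps, even if the coin is tuned to the configuration. A single run then needs $\HT^{1/2+\Omega(1)}$ steps to reach constant success probability. In particular, the conjecture of ref.~\cite{agjk} is false, and a logarithmic loss as in ref.~\cite{agj} cannot be avoided.

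Section~\ref{sec:qw} defines the walks. Section~\ref{sec:ex} treats the known exceptional configurations, search within the hitting time, and the new configurations. The hypercube is discussed in section~\ref{sec:hyp}, and section~\ref{sec:con} contains our conclusions.

\section{Quantum walk search on the grid and other graphs}\label{sec:qw}

Let $P$ be a reversible random walk on a connected graph with $N$ vertices, and let $\rho$ be its stationary distribution. On a $d$-regular graph we take $P_{uv}=1/d$ for neighbours, so that $\rho_u=1/N$. The main example is the $\sqrt N\times\sqrt N$ periodic grid, with $d=4$. The marked set $\Mk$ has $M\ge1$ vertices, and $\mu=\rho(\Mk)$. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$.

Functions on the vertices carry the inner product $\langle f,g\rangle=\sum_u\rho_u\overline{f(u)}g(u)$. Let $\one$ be the constant function, and let $\Pi$ be multiplication by the indicator of $\Mk$. Put $L=\id-P$, so that $0\le L\le2$, and $\En(f)=\langle f,Lf\rangle$. The mean time $h(u)$ to reach $\Mk$ from $u$ vanishes on $\Mk$ and satisfies $Lh=1$ elsewhere. We define
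\begin{equation}\label{eq:HT}
\HT=\langle\one,h\rangle=\En(h),\qquad H^+=\langle g,L^{-1}g\rangle,\quad g=\one-\Pi\one/\mu .
\end{equation}
The inverse is well defined because $g\perp\one$. Up to normalisation, $H^+$ is the extended hitting time of ref.~\cite{kmor}. Throughout, $H$ is any number with $H\ge\max(\HT,1)$.

The coin space at $u$ is spanned by the edge states $\ket{u,v}$ and a self-loop state $\ket{u,\circ}$. The flip-flop shift $S$ maps $\ket{u,v}$ to $\ket{v,u}$ and fixes the loops. For $0\le\eta<1$ let
\begin{equation}\label{eq:cu}
\ket{c_u}=\sqrt{1-\eta}\sum_v\sqrt{P_{uv}}\,\ket{u,v}+\sqrt\eta\,\ket{u,\circ},\qquad
Af=\sum_u\sqrt{\rho_u}\,f(u)\ket{c_u}.
\end{equation}
The map $A$ is an isometry. On a regular graph the usual self-loop weight $l$ corresponds to $\eta=l/(d+l)$, and the reflection about $\ket{c_u}$ is the diffusion operator $D_l$. A step of the search is $U=S\mathcal C$, where $\mathcal C$ is the coin. The success probability $p_t$ is the probability that the walker is at a marked vertex after $t$ steps. Giri's coin \cite{giriepjd} and its initial state are
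\begin{equation}\label{eq:CG}
\mathcal C_G=(2AA^\dagger-\id)\,O,\qquad O=\id-2\sum_{v\in\Mk}\ket{v,\circ}\bra{v,\circ},\qquad \psi_{in}=A\one .
\end{equation}

For the upper bound we need the most general coin of this kind on the grid.

{\it General coin:} The unmarked vertices use $D_l$, with any $l\ge0$. Every marked vertex has the coin space $\mathbb C^4\oplus\Kk$, where $\mathbb C^4$ holds the edge states and $\Kk$ is an internal space of any finite dimension, fixed by $S$. The same unitary $C_-$ on $\mathbb C^4\oplus\Kk$ is applied at every marked vertex in every step. The initial state has amplitude $1/\sqrt N$ at each vertex. Its coin state is $\ket{c_u}$ at the unmarked vertices and one arbitrary unit vector at all the marked ones.

This class contains the four coins compared in ref.~\cite{giri}: $\mathcal C_{Grov}$ ($C_-=-D_0$), $\mathcal C_{SKW}$ ($C_-=-\id$), $\mathcal C_l$ ($C_-=-D_l$) and $\mathcal C_G$.

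\section{Exceptional configurations}\label{sec:ex}

We first show that $\mathcal C_G$ always succeeds if it is given enough time. We then restrict the time, and finally construct configurations which are hard for every coin.

\subsection{Exceptional configurations I and II}

\subsubsection{Amplitude on the marked loops}

Let $0<\eta<1$. The operator $S'=OS=SO$ is a self-adjoint involution, and
\begin{equation}\label{eq:B}
B=A^\dagger S'A=\id-(1-\eta)L-2\eta\Pi .
\end{equation}
The spectrum of $B$ lies in $[-1,1)$, so we can write $B=\cos\theta$ with $0<\theta\le\pi$. We use $\Ex$ for the average over the spectral measure of $\one$, so that $\Ex\,\varphi(\theta)=\langle\one,\varphi(\theta)\one\rangle$. The first part of the next lemma is a form of Szegedy's spectral correspondence \cite{szegedy}.

\begin{lemma}\label{le:amp}
For the coin $\mathcal C_G$,
\begin{equation}\label{eq:yt}
p_t\ge\eta\|\Pi y_t\|^2,\qquad y_t=\frac{\sin((t+\frac12)\theta)}{\sin(\theta/2)}\,\one .
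\end{equation}
Moreover,
\begin{equation}\label{eq:res}
\langle\one,(\id-B)^{-1}\one\rangle\le\min\left\{\frac{H^+}{1-\eta}+\frac1{2\eta\mu},\ \ \frac{\HT}{1-\eta}+\frac{(\sqrt{2\HT}+1)^2}{2\eta}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $R=2AA^\dagger-\id$. Since $S\psi_{in}=\psi_{in}$, we have $U^t\psi_{in}=S(RS')^t\psi_{in}$. For any function $f$,
\[
RS'(Af)=2ABf-S'Af,\qquad RS'(S'Af)=Af .
\]
By induction, $(RS')^t\psi_{in}=Aa_t-S'Aa_{t-1}$, where $a_{-1}=0$, $a_0=\one$ and $a_{t+1}=2Ba_t-a_{t-1}$. Hence $a_t=[\sin((t+1)\theta)/\sin\theta]\one$. The amplitude on the loop at $v\in\Mk$ is $\sqrt{\eta\rho_v}\,(a_t+a_{t-1})(v)=\sqrt{\eta\rho_v}\,y_t(v)$, which gives eq.~(\ref{eq:yt}).

The left side of eq.~(\ref{eq:res}) is the supremum of $\langle\one,f\rangle^2/[(1-\eta)\En(f)+2\eta\|\Pi f\|^2]$ over real $f\ne0$. Writing $\one=g+\Pi\one/\mu$ gives
\[
|\langle\one,f\rangle|\le\sqrt{H^+\En(f)}+\|\Pi f\|/\sqrt\mu .
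\]
Next, $f'=f-\Pi f$ vanishes on $\Mk$, so $|\langle\one,f'\rangle|=|\langle Lh,f'\rangle|\le\sqrt{\HT\,\En(f')}$. Also $\sqrt{\En(f')}\le\sqrt{\En(f)}+\sqrt2\|\Pi f\|$. Therefore
\[
|\langle\one,f\rangle|\le\sqrt{\HT\,\En(f)}+(\sqrt{2\HT}+1)\|\Pi f\| .
\]
The Cauchy--Schwarz inequality turns these two estimates into the two bounds in eq.~(\ref{eq:res}).
\end{proof}

\subsubsection{Searching with high probability}

The time scale $\sqrt{H^+}$ in the next theorem is the one reached by the algorithms of refs.~\cite{kmor,dh}. The theorem shows that iterating $S\mathcal C_G$ is enough to reach it.

\begin{theorem}\label{th:high}
Let $\bar H\ge\max(H^+,1)$ and $0<\delta\le1/2$. Choose $\eta/(1-\eta)=\delta/(2\mu\bar H)$ and put $\omega=\sqrt{\eta\mu}$. For any graph and any marked set, the coin $\mathcal C_G$ gives $p_t\ge1-\Ord(\delta)$ at
\[
t=\left\lfloor\frac{\pi}{4\arcsin\omega}\right\rfloor\le\frac\pi4\sqrt{\frac1\mu+\frac{2\bar H}\delta}.
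\]
\end{theorem}

\begin{proof}
Note that $\omega^2\le\delta/2\le1/4$. Put $X=\sin(\theta/2)/\omega$. Since $(\id-B)\one=2\eta\Pi\one$, we have $\Ex X^2=1$. The first bound in eq.~(\ref{eq:res}) gives $\Ex X^{-2}\le1+\delta$. Hence
\[
\Ex(X-1)^2\le\Ex(X-1/X)^2\le\delta,\qquad \Ex X=1-\tfrac12\Ex(X-1)^2\ge1-\delta/2 .
\]
Let $\zeta=(t+\frac12)\theta-\pi/2$. Using $\Pi\one=(\id-B)\one/(2\eta)$ once more,
\[
p_t\ge\frac\eta\mu\langle\Pi\one,y_t\rangle^2=(\Ex[X\cos\zeta])^2 .
\]
By convexity, $|\arcsin x-\arcsin\omega|\le\frac{2\pi}3|x-\omega|$ for $0\le x\le1$. With our choice of $t$ this gives $|\zeta|\lesssim|X-1|+\omega$, so $\Ex\zeta^2\lesssim\delta$. Finally, $X(1-\cos\zeta)\le\zeta^2/2+|X-1||\zeta|$, and therefore $\Ex[X\cos\zeta]\ge1-\Ord(\delta)$.
\end{proof}

\begin{corollary}\label{co:grid}
On the two-dimensional grid, $\mathcal C_G$ finds any configuration of $M$ vertices with probability $1-\Ord(\delta)$ in $\Ord(\sqrt{N\log(eN/M)/\delta})$ steps. The self-loop weight is $l=\Theta(\delta/(M\log(eN/M)))$. The weight and the time depend only on $N$, $M$ and $\delta$.
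\end{corollary}

\begin{proof}
The Fourier coefficients $\hat m_k$ of $\Pi\one/\mu$ satisfy $|\hat m_k|\le1$ and $\sum_k|\hat m_k|^2=N/M$. For $|k_1|,|k_2|\le\sqrt N/2$, the eigenvalue of $L$ is $\lambda_k=\sin^2(\pi k_1/\sqrt N)+\sin^2(\pi k_2/\sqrt N)\ge4|k|^2/N$. Splitting the sum at $|k|^2=N/M$ gives
\[
H^+=\sum_{k\ne0}\frac{|\hat m_k|^2}{\lambda_k}\le\frac N4\sum_{0<|k|^2\le N/M}\frac1{|k|^2}+\frac N4\lesssim N\log\frac{eN}M .
\]
Now apply Theorem~\ref{th:high}.
\end{proof}

This covers exceptional configurations I and II. For fixed $\delta$ and $M=o(N)$, the running time matches the worst-case lower bound of ref.~\cite{li}, which holds for all local algorithms.

\subsection{Searching within the hitting time}

The time in Theorem~\ref{th:high} can be far above $\sqrt{\HT}$ \cite{agjk}. To do better we draw the self-loop weight at random on a logarithmic scale, as ref.~\cite{agjk} does for the interpolation parameter. Our analysis is different from theirs. We show that the success probability bounds the derivative of a return amplitude with respect to the logarithm of the weight.

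\subsubsection{The coin $\mathcal C_G$}

\begin{theorem}\label{th:CG}
Let $T\ge20\sqrt H$ be an integer. Draw $\ln\eta$ uniformly from $[-\ln(20T^2),-\ln5]$ and $t$ uniformly from $\{0,\dots,T-1\}$. For any graph and any marked set, $\mathcal C_G$ succeeds with probability at least $1/(4\ln2T)$.
\end{theorem}

\begin{proof}
Define
\[
\Phi(\eta)=\frac{\langle\one,y_T+y_{T-1}\rangle}{4T}=\frac{\Ex[\sin(T\theta)\cot(\theta/2)]}{2T}.
\]
Since $y_t=\sum_{j=-t}^t\cos(j\theta)\one$, the number $\Phi$ is a convex combination of the numbers $\Ex\cos j\theta$ with $|j|\le T$. Each of these is at least $1-T^2\Ex(1-\cos\theta)\ge1-2\eta T^2$. Thus $\Phi\ge0.9$ at $\eta=1/(20T^2)$. At $\eta=1/5$, the second bound in eq.~(\ref{eq:res}) is at most $16H$. Hence
\[
\Phi(1/5)\le\frac{\sqrt{\Ex\sin^{-2}(\theta/2)}}{2T}\le\frac{\sqrt{32H}}{2T}<0.15 .
\]

For small real $z$, the generating function is $\hat y=\sum_{t\ge0}y_tz^t=(1+z)(\id-2zB+z^2)^{-1}\one$. Since $\partial_\eta B=L-2\Pi$, it satisfies $\partial_\eta[(1+z)\langle\one,\hat y\rangle]=2z\langle\hat y,(L-2\Pi)\hat y\rangle$. The coefficient of $z^T$ gives
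\[
-\eta\,\Phi'(\eta)=\frac1T\sum_{j+k=T-1}\Big[\eta\langle\Pi y_j,\Pi y_k\rangle-\frac\eta2\langle y_j,Ly_k\rangle\Big].
\]
By eq.~(\ref{eq:yt}), the first term in the bracket is at most $(p_j+p_k)/2$. For the second term, $(1-\eta)\En(y_j)\le\langle y_j,(\id-B)y_j\rangle=2\Ex\sin^2((j+\frac12)\theta)\le2$. Therefore
\[
-\eta\,\Phi'(\eta)\le\frac1T\sum_{t<T}p_t+\frac\eta{1-\eta}.
\]
Integrate this against $d\eta/\eta$ over the range of $\eta$. The integral of $T^{-1}\sum_{t<T}p_t$ is at least $0.75-\ln(5/4)>1/2$, and the range of $\ln\eta$ has length $2\ln2T$.
\end{proof}

\subsubsection{An absorbing coin}

We now store the amplitude on the marked loops instead of flipping its sign. Damping of this kind has been used in Grover search \cite{mizel}, and sinks have been used in continuous-time walk search \cite{nsd}.

{\it $\mathcal C_A$:} Let $A_0$ be the isometry (\ref{eq:cu}) with $\eta=0$. The initial state is $\psi=A_0\one$, and the unmarked vertices use the diffusion with $\eta=0$. Each marked vertex has $T+1$ loop states $\circ_0,\dots,\circ_T$. There the coin first reflects about the state (\ref{eq:cu}), with loop $\circ_0$ and $\eta=\varepsilon/(1+\varepsilon)$. It then permutes the loops cyclically, $\circ_j\to\circ_{j+1}$.

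On the grid this is a general coin in the sense of section~\ref{sec:qw}. Amplitude which enters a loop does not come back during the first $T$ steps. Equivalently, one can keep a single loop and measure after each step whether the walker is on a marked loop.

\begin{theorem}\label{th:CA}
Draw $\ln\varepsilon$ uniformly from $[-\ln8T,\ln8T]$. For any graph and any marked set, $T$ steps with the coin $\mathcal C_A$ succeed with probability at least
\[
\frac{\ln(T/(40\sqrt H))}{\pi\ln8T}.
\]
\end{theorem}

\begin{proof}
We may assume $T\ge40\sqrt H$. After $j\le T$ steps, the part of the state on the edges is $Z^j\psi$, where
\[
Z=S\,[2A_0(\id-\eta\Pi)A_0^\dagger-\id]
\]
is a contraction. Step $j+1$ stores the probability $q_j=4\eta(1-\eta)\|\Pi A_0^\dagger Z^j\psi\|^2$. Thus $p_T\ge q(\varepsilon):=\sum_{j<T}q_j$.

Let $r_m=\langle\psi|Z^m\psi\rangle$, which is real. We have $\varepsilon\partial_\varepsilon Z=-2\eta(1-\eta)SA_0\Pi A_0^\dagger$. Also $S(Z^\dagger)^k\psi=Z^k\psi$, because $S\psi=\psi$. Hence
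\[
-\varepsilon\partial_\varepsilon r_m=2\eta(1-\eta)\sum_{j+k=m-1}\langle\Pi A_0^\dagger Z^k\psi,\Pi A_0^\dagger Z^j\psi\rangle\le\frac12\sum_{j+k=m-1}\sqrt{q_jq_k}.
\]
Put $m_0=\lceil\sqrt{2\HT+1}\,\rceil\le3\sqrt H$ and $\Phi(\varepsilon)=\sum_{m=m_0}^Tr_m/m$. Hilbert's inequality \cite{hlp} states that $\sum_{j,k\ge0}x_jx_k/(j+k+1)\le\pi\sum_jx_j^2$. It gives
\begin{equation}\label{eq:hil}
-\varepsilon\,\Phi'(\varepsilon)\le\frac\pi2\,q(\varepsilon).
\end{equation}

At $\varepsilon=0$ all $r_m$ equal $1$, so $\Phi(0)\ge\ln(T/m_0)$. At $\varepsilon=\infty$, that is $\eta=1$, consider $F=(\id-S)A_0h$. This vector satisfies $SF=-F$, $F\perp\psi$, $\|F\|^2=2\HT$ and $A_0^\dagger F=Lh$. With $\psi'=SA_0(\id-\Pi)\one$ we get $ZF=2\psi'+F$ and $Z\psi=2\psi'-\psi$. It follows that $(Z-\id)(F-\psi)=2\psi$. Every sum $\sum_{m=m_0}^{m_1}r_m$ therefore telescopes, and its modulus is at most $\|F-\psi\|\le m_0$. Summation by parts gives $\Phi(\infty)\le1$.

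Integrating eq.~(\ref{eq:hil}), we obtain $\int_0^\infty q\,d\varepsilon/\varepsilon\ge\frac2\pi[\ln(T/m_0)-1]$. Since $q\le4T\min(\varepsilon,1/\varepsilon)$, the values of $\varepsilon$ outside $[1/(8T),8T]$ contribute at most $1$ to this integral. The mean of $q$ is thus at least $[\ln(T/m_0)-1-\pi/2]/(\pi\ln8T)$. The claim follows because $3e^{1+\pi/2}<40$.
\end{proof}

\subsection{Exceptional configurations III}

For an integer $K\ge1$ put
\[
\Delta=2^{4K},\qquad W=2^{6K},\qquad w_i=2^{i+1}\quad(1\le i\le K).
\]
Take the periodic grid of side $\sqrt N=KW$, and cut it into $K$ vertical strips $(i-1)W\le v_x<iW$. The set $\Mk_K$ consists of the vertices $(v_x,v_y)$ such that
\begin{equation}\label{eq:III}
v_x\equiv0\pmod\Delta,\qquad v_y\equiv0\pmod{w_i},
\end{equation}
where $i$ is the strip containing the vertex. So the marked vertices form equally spaced dotted columns, and the distance between the dots doubles from one strip to the next. A configuration with two scales was used in ref.~\cite{agjk} to separate $\HT^+$ from $\HT$.

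\begin{theorem}\label{th:III}
The configuration $\Mk_K$ has $(\Delta^2-1)/3\le\HT\le8\Delta^2$. For every general coin and every $t\ge0$,
\begin{equation}\label{eq:main}
p_t\lesssim\frac{\log(2+t/\Delta)}{\log\Delta}.
\end{equation}
The implied constant does not depend on $K$, $t$, $l$, $\Kk$, $C_-$ or the initial coin state at the marked vertices.
\end{theorem}

The reason is a mismatch of impedances. A marked vertex in strip $i$ terminates a channel of width $w_i$, and whatever the coin is, it acts as a load with some conductance $Y$. If $Y\ll w_i$, almost no current flows and the initial state is nearly stationary, as for type I. If $Y\gg w_i$, the column reflects the wave, as for type II. One value of $Y$ can match only a few strips. The following lemma makes this precise for a single cell of the pattern.

\begin{lemma}\label{le:cell}
Fix a general coin and a time $T=\tau\Delta$ with $\tau\ge1$. There is a number $Y\ge0$, depending only on $l$, $C_-$ and $T$, with the following property. On the $\Delta\times w$ periodic grid with $4\le w\le\sqrt\Delta$ and one marked vertex, for all $t\le T$,
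\begin{equation}\label{eq:cell}
p_t\lesssim\Big(\frac{\tau w}{\sqrt\Delta}\Big)^{2/3}+\min\Big\{1,\ \frac{\tau Y}w,\ \Big(\frac{\tau^3w}Y\Big)^{1/3}\Big\}.
\end{equation}
The last entry is read as $\infty$ if $Y=0$.
\end{lemma}

We prove the lemma in the next three parts, by constructing approximate solutions of the walk. For any vectors $\Psi_s$, unitarity gives
\begin{equation}\label{eq:duh}
\|U^t\psi_{in}-\Psi_t\|\le\|\psi_{in}-\Psi_0\|+\sum_{s<t}\|U\Psi_s-\Psi_{s+1}\| .
\end{equation}

\subsubsection{Nearly stationary state}

Let $o=(0,0)$ be the marked vertex and $o'=(1,0)$ its right neighbour. Put
\[
V=\Delta w,\qquad \kappa=\sqrt{4+l},\qquad \alpha=1/(\kappa\sqrt V).
\]
Let $\Omega$ be the vector with amplitude $1$ on every edge state, $\sqrt l$ on every unmarked loop and $0$ on $\Kk$. Then $\|\Omega\|\le\kappa\sqrt V$ and $\|\psi_{in}-\alpha\Omega\|\le2/\sqrt V$.

A {\it flow} is a vector $F=\sum F(u,v)\ket{u,v}$ with $F(u,v)=-F(v,u)$. Its divergence is $\dv F(u)=\sum_vF(u,v)$. Flow states are standard in the analysis of quantum walks \cite{belovs,pvw}. Let $J$ act as $-\id$ on $\mathbb C^4$ and as $\id$ on $\Kk$, and let $U_J$ be the walk with $C_-=J$. Since $\langle c_u|F\rangle=\dv F(u)/\kappa$ and $SF=-F$,
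\begin{equation}\label{eq:flow}
U_JF=F+\frac2\kappa\sum_{u\ne o}\dv F(u)\,S\ket{c_u}.
\end{equation}
The walks $U$ and $U_J$ agree on vectors which vanish at $o$.

We first extract one number from the coin. Let $e=(1,1,1,1)\oplus0\in\mathbb C^4\oplus\Kk$ and $\gamma=1/T$, and define
\begin{equation}\label{eq:xi}
\xi=2\,[(1+\gamma)\id-JC_-]^{-1}e,\qquad \sigma=\langle e|\xi\rangle-4,\qquad Y=|\sigma|/\kappa .
\end{equation}
The inverse exists because $JC_-$ is unitary. None of these quantities depends on $w$. Taking squared norms in $JC_-\xi=(1+\gamma)\xi-2e$ gives
\[
\gamma(2+\gamma)\|\xi\|^2=4(1+\gamma)\operatorname{Re}\sigma+16\gamma .
\]
Hence
\begin{equation}\label{eq:beta}
\|\xi\|\lesssim\beta:=1+\sqrt{T|\sigma|}.
\end{equation}

Let $\xi_1,\dots,\xi_4$ be the edge components of $\xi$, and let $\xi_\Kk$ be its internal component. Let $F_0$ be the flow which sends $\xi_j-1$ from $o$ to its $j$th neighbour, and from there to $o'$ along the ring of eight vertices around $o$. Then $\|F_0\|\lesssim\beta$. The divergence of $F_0$ is $\sigma$ at $o$, $-\sigma$ at $o'$ and zero elsewhere. Define
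\[
\chi=\Omega+F_0+\xi_\Kk .
\]
The component of $\chi$ at $o$ is exactly $\xi$, and $C_-\xi=J\xi+2e+\gamma J\xi$. The edge components of $J\xi+2e$ are $1-(\xi_j-1)$, and its internal component is $\xi_\Kk$. At the unmarked vertices the coin fixes $\Omega$ and acts on $F_0$ as in eq.~(\ref{eq:flow}). Thus
\[
\mathcal C\chi=\Omega-F_0+\xi_\Kk-\frac{2\sigma}\kappa\ket{c_{o'}}+\gamma J\xi .
\]
Applying the shift, and writing $r=\gamma SJ\xi$, we obtain
\begin{equation}\label{eq:chi}
U\chi=\chi-\frac{2\sigma}\kappa S\ket{c_{o'}}+r,\qquad T\|r\|\lesssim\beta,\qquad \|\chi-\Omega\|\lesssim\beta .
\end{equation}
So $\chi$ is nearly stationary, apart from a current $\sigma$ which has to be supplied at $o'$.

\subsubsection{Searching sparse columns}

Let $F_1$ be the flow which spreads one unit from $o'$ uniformly over the vertices with $v_x\ne0$. It runs first along the column $v_x=1$ and then along the rows, without touching the column $v_x=0$. The vertical edges used carry at most $1$, and the horizontal edges at most $1/w$. Hence $\|F_1\|^2\lesssim w+\Delta/w\lesssim\Delta/w$.

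Put $\Psi=\alpha(\chi+\sigma F_1)$. By eqs.~(\ref{eq:flow}) and (\ref{eq:chi}), the source terms at $o'$ cancel, and
\[
U\Psi-\Psi=\alpha r-\frac{2\alpha\sigma}{\kappa(\Delta-1)w}\sum_{u_x\ne0}S\ket{c_u}.
\]
We have $\alpha\beta\le V^{-1/2}+\sqrt{\tau Y/w}$. Therefore
\[
T\|U\Psi-\Psi\|\lesssim\alpha\beta+\frac{\tau Y}w,\qquad \|\Psi-\psi_{in}\|\lesssim V^{-1/2}+\alpha\beta+\frac Yw .
\]
The component of $\psi_{in}$ at $o$ has norm $V^{-1/2}$. Use eq.~(\ref{eq:duh}) with $\Psi_s=\Psi$. It gives $\sqrt{p_t}\lesssim V^{-1/2}+\sqrt{\tau Y/w}+\tau Y/w$. As $p_t\le1$, we conclude that
\begin{equation}\label{eq:open}
p_t\lesssim\frac1\Delta+\frac{\tau Y}w .
\end{equation}

\subsubsection{Searching dense columns}

Assume $Y>0$, and put $\Gamma=w/\sqrt\Delta+\sqrt{\tau w/Y}$. We will show that
\begin{equation}\label{eq:short}
p_t\lesssim(\tau\Gamma)^{2/3}.
\end{equation}
We may assume $\tau\Gamma\le1$. In particular $\tau w/Y\le1$, and so $w/Y\le\Gamma$.

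{\it A standing wave:} For odd $k$ with $1\le k<\Delta$, define
\[
b_k=\frac2\Delta\cot\frac{\pi k}{2\Delta}\le\frac4{\pi k},\qquad \sin\frac{\theta_k}2=\frac{\sqrt2}\kappa\sin\frac{\pi k}{2\Delta},\qquad 0<\theta_k\le\frac\pi2 .
\]
The $b_k$ are the sine coefficients of the constant function: $\sum_kb_k\sin(\pi kv_x/\Delta)=1$ for $0<v_x<\Delta$. Since $\kappa\ge2$, we have $\sin\theta_k\ge\sin(\pi k/\Delta)/\kappa$ and $\theta_k\lesssim k/\Delta$. For a cutoff $\Lambda\ge1$ and $0\le v_x<\Delta$, let
\[
f_s(v)=\alpha\sum_{k\le\Lambda}b_k\sin\frac{\pi kv_x}\Delta\,\frac{\sin s\theta_k}{\sin\theta_k},
\]
where the sum runs over the odd $k<\Delta$. This function vanishes on the column $v_x=0$. Off that column it satisfies
\begin{equation}\label{eq:wave}
f_{s+1}(u)+f_{s-1}(u)=\frac2{\kappa^2}\Big[\sum_{v\sim u}f_s(v)+lf_s(u)\Big].
\end{equation}
As $k$ is odd, $f_s$ takes the same value $g_s$ on the two columns $v_x=1$ and $v_x=\Delta-1$. The bounds on $b_k$ and $\theta_k$ give
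\begin{equation}\label{eq:g}
g_0=0,\qquad |g_s|\lesssim\frac\Lambda{\sqrt V},\qquad |g_{s+1}-g_s|\lesssim\frac\Lambda{\Delta\sqrt V}.
\end{equation}

Let $\phi_s$ have amplitude $f_s(v)-f_{s-1}(u)$ on $\ket{u,v}$, amplitude $\sqrt l\,[f_s(u)-f_{s-1}(u)]$ on each unmarked loop, and no component in $\Kk$. We have $f_0=0$, and $-f_{-1}/\alpha$ is the truncated sine series of the constant function. Parseval's identity therefore gives
\begin{equation}\label{eq:trunc}
\|\phi_0-\psi_{in}\|^2=\frac1\Delta+\frac12\sum_{k>\Lambda}b_k^2\lesssim\frac1\Delta+\frac1\Lambda .
\end{equation}

Off the column $v_x=0$, eq.~(\ref{eq:wave}) gives $\langle c_u|\phi_s\rangle=\kappa[f_{s+1}(u)-f_{s-1}(u)]/2$. The coin then produces the amplitude $f_{s+1}(u)-f_s(v)$ on $\ket{u,v}$ and $\sqrt l\,[f_{s+1}(u)-f_s(u)]$ on the loop. These are the amplitudes of $S\phi_{s+1}$. At a vertex of the column, $\phi_s$ has amplitude $g_s$ on the two horizontal edges and zero on the other states, and $S\phi_{s+1}$ equals $-\phi_s$ there. At the unmarked vertices of the column, $D_l$ produces the additional term $(4g_s/\kappa)\ket{c_u}$. Hence
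\begin{equation}\label{eq:phi}
U_J\phi_s=\phi_{s+1}+\frac{4g_s}\kappa\sum_{u_x=0,\ u\ne o}S\ket{c_u}.
\end{equation}

{\it Passing the current through the marked vertex:} Let $F_2$ be a flow which sends two units from $o'$ to each vertex of the column $v_x=0$. The vertex $o$ receives one unit through each horizontal edge, and its vertical edges carry nothing. We can use $2w$ paths of length at most $w+4$, so that $\|F_2\|^2\lesssim w^3$.

The vector $\phi_s+g_sF_2$ vanishes at $o$, so $U$ acts on it as $U_J$ does. By eqs.~(\ref{eq:flow}) and (\ref{eq:phi}), the terms on the column cancel:
\[
U(\phi_s+g_sF_2)=\phi_{s+1}+g_sF_2+\frac{4wg_s}\kappa S\ket{c_{o'}}.
\]
The last term is cancelled in turn by a multiple of $\chi$. Define
\[
\Xi=F_2+\frac{2w}\sigma\chi,\qquad \Psi_s=\phi_s+g_s\Xi .
\]
Then eq.~(\ref{eq:chi}) gives
\begin{equation}\label{eq:defect}
U\Psi_s-\Psi_{s+1}=(g_s-g_{s+1})\,\Xi+\frac{2wg_s}\sigma\,r .
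\end{equation}

To estimate the right side, note that
\[
\frac{\|F_2\|}{\sqrt V}\lesssim\frac w{\sqrt\Delta},\qquad \frac{w\|\Omega\|}{|\sigma|\sqrt V}\le\frac wY,\qquad \frac{w\beta}{|\sigma|\sqrt V}\le\frac wY+\sqrt{\frac{\tau w}Y}.
\]
So the three quantities $\|\Xi\|$, $w\|\chi\|/|\sigma|$ and $Tw\|r\|/|\sigma|$ are all $\lesssim\Gamma\sqrt V$. By eq.~(\ref{eq:g}), the norms of the vectors (\ref{eq:defect}) for $s<t$ add up to $\Ord(\tau\Lambda\Gamma)$. The component of $\Psi_t$ at $o$ is that of $(2wg_t/\sigma)\chi$, so its norm is $\Ord(\Lambda\Gamma)$. Since $\Psi_0=\phi_0$, eqs.~(\ref{eq:duh}) and (\ref{eq:trunc}) yield
\[
\sqrt{p_t}\lesssim\Delta^{-1/2}+\Lambda^{-1/2}+\tau\Lambda\Gamma .
\]
Choose $\Lambda=(\tau\Gamma)^{-2/3}$. As $\Delta^{-1/2}\le\Gamma\le(\tau\Gamma)^{1/3}$, this proves eq.~(\ref{eq:short}). Equations (\ref{eq:open}) and (\ref{eq:short}) together prove Lemma~\ref{le:cell}.\hfill$\square$

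\subsubsection{Searching the whole configuration}

\begin{proof}[Proof of Theorem~\ref{th:III}]
We begin with the hitting time. The classical walk must first reach a column with $v_x\equiv0\pmod\Delta$. From the offset $j$ this takes $2j(\Delta-j)$ steps on average, and the mean over $j$ is $(\Delta^2-1)/3$.

For the upper bound, send one unit of flow from every unmarked vertex leftwards to the nearest such column, and then downwards to the nearest marked vertex. The $N$ horizontal edges carry at most $\Delta$ each. The $N/\Delta$ vertical edges of the columns carry at most $\Delta w_K$ each. Call this flow $F$. Summing by parts over the undirected edges and using Cauchy--Schwarz,
\[
N\,\HT=\sum_uh(u)\dv F(u)=\sum_{\{u,v\}}F(u,v)[h(u)-h(v)]\le\sqrt{N(\Delta^2+\Delta w_K^2)}\,\sqrt{4N\,\HT}.
\]
Since $w_K^2\le\Delta$, we get $\HT\le8\Delta^2$.

Now put $T=\max(t,\Delta)=\tau\Delta$. If $\tau>2^K$, eq.~(\ref{eq:main}) is trivial, so assume $\tau\le2^K$. Let $p_t^{(i)}$ be the success probability on the $\Delta\times w_i$ cell. If the pattern of strip $i$ filled the whole grid, the state would be periodic at all times. Each marked vertex would then carry the probability $p_t^{(i)}\Delta w_i/N$.

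The state at a vertex at time $t$ depends only on the coins and initial amplitudes within distance $t$. So the same value holds in $\Mk_K$ for every marked vertex of strip $i$ whose distance from the other strips exceeds $t$. Strip $i$ contains $N/(K\Delta w_i)$ marked vertices. The remaining marked vertices lie within distance $t$ of a boundary between strips. By unitarity, their total probability is at most the initial probability within distance $2t$ of the boundaries, which is $\Ord(T/W)=\Ord(2^{-K})$. Thus
\begin{equation}\label{eq:glue}
p_t\le\frac1K\sum_{i=1}^Kp_t^{(i)}+\Ord(2^{-K}).
\end{equation}

Apply Lemma~\ref{le:cell} to each cell. The number $Y$ is the same for all $i$. The first terms in eq.~(\ref{eq:cell}) form a geometric series, whose sum is $\Ord(1)$ because $\tau w_K\le2\sqrt\Delta$. The minima with $w_i\ge\tau Y$ are bounded by a geometric series with sum $\Ord(1)$, and so are those with $w_i\le Y/\tau^3$. At most $1+4\log_2\tau$ indices remain, and each contributes at most $1$. Hence $\sum_ip_t^{(i)}\lesssim1+\log\tau$. Since $\log_2\Delta=4K$, eq.~(\ref{eq:glue}) gives eq.~(\ref{eq:main}).
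\end{proof}

\begin{corollary}\label{co:opt}
Let $100\sqrt H\le T\le H$. Choose a general coin and a time $t\le T$, possibly at random. The best success probability which can be guaranteed for all configurations with $\HT\le H$ on all two-dimensional grids is
\[
\Theta\!\left(\frac{\log(T/\sqrt H)}{\log H}\right).
\]
It is attained by $\mathcal C_A$. For $T=\Theta(\sqrt H)$ it is also attained by $\mathcal C_G$.
\end{corollary}

\begin{proof}
The lower bounds are Theorems~\ref{th:CA} and \ref{th:CG}. For the upper bound, note that $H\ge10^4$, and take the largest $K$ with $8\Delta^2\le H$. Then $\Delta=\Theta(\sqrt H)$. Theorem~\ref{th:III} applies to each coin and each time, and hence to any average over them.
\end{proof}

\begin{corollary}\label{co:conj}
There are ergodic reversible chains with marked sets such that $\mu\to0$ and $\HT\to\infty$, and on which the interpolated quantum walk of ref.~\cite{agjk} succeeds with probability $\Ord(1/\log\HT)$ for every parameter $s\in[0,1)$ and every time $t=\Ord(\sqrt{\HT})$. The conjecture in Sec.~4.1 of that paper is therefore false.
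\end{corollary}

\begin{proof}
Take $\Mk_K$ and the lazy walk on the grid which stays put with probability $1/5$. This chain is ergodic and reversible, with $\HT=\Theta(\Delta^2)$ and $\mu\le1/(4\Delta)$.

The walk operator of ref.~\cite{agjk} is $\mathcal V^\dagger S\,\mathcal V\,\mathrm{Ref}$. Here $\mathrm{Ref}$ reflects the coin register about a reference state, and $\mathcal V$ prepares a coin state from that reference state, controlled by the vertex. At an unmarked vertex this coin state is $\ket{c_u}$ with $l=1$. At a marked vertex it is $\sqrt{1-s}\,\ket{c_u}+\sqrt s\,\ket{u,\circ'}$, where $\circ'$ is an extra state fixed by the shift. The algorithm starts with the reference state in the coin register and uniform amplitudes on the vertices. It applies the operator $t$ times and measures the vertex.

Conjugation by $\mathcal V$ does not affect this measurement. It turns the operator into $S\mathcal C$, where $\mathcal C$ reflects about the coin states above, and it turns the initial state into their uniform superposition. This is a general coin with $l=1$ and $\dim\Kk=2$, so Theorem~\ref{th:III} applies.
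\end{proof}

Table~\ref{tab} collects the results for the grid.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Coin} & {\bf Number of steps} & {\bf Worst-case success probability} & {\bf Proved in}\\ \hline
$\mathcal C_G$ & $\Ord(\sqrt{N\log(eN/M)/\delta})$ & $1-\Ord(\delta)$ & Corollary~\ref{co:grid}\\ \hline
$\mathcal C_G$ & $T=\Theta(\sqrt H)$ & $\Theta(1/\log H)$ & Theorems~\ref{th:CG}, \ref{th:III}\\ \hline
$\mathcal C_A$ & $T$ & $\Theta(\log(T/\sqrt H)/\log H)$ & Theorems~\ref{th:CA}, \ref{th:III}\\ \hline
any coin & at most $T$ & $\Ord(\log(T/\sqrt H)/\log H)$ & Theorem~\ref{th:III}\\ \hline
\end{tabular}
\caption{Search for arbitrary configurations on the two-dimensional grid. In the last three rows the worst case is over configurations with $\HT\le H$, and $100\sqrt H\le T\le H$.}\label{tab}
\end{center}
\end{table}

\section{Quantum walk search on hypercube}\label{sec:hyp}

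On the $n$-dimensional hypercube, with $N=2^n$, a pair of adjacent marked vertices is exceptional for the Grover and lackadaisical coins \cite{ns,giri}. Simulations for $n=10$ indicate that $\mathcal C_G$ finds such a pair \cite{giri}. Theorem~\ref{th:high} proves this in every dimension and for every marked set.

\begin{corollary}
On the hypercube, $\mathcal C_G$ finds any configuration of $M$ vertices with probability $1-\Ord(\delta)$ in $\Ord(\sqrt{N\min(1,n/M)/\delta})$ steps. The self-loop weight is $l=\Theta(\delta\max(1,n/M))$.
\end{corollary}

\begin{proof}
The eigenvalues of $L$ are $2j/n$, with multiplicity $\binom nj$. As on the grid, the Fourier coefficients of $\Pi\one/\mu$ have modulus at most $1$, and their squares add up to $N/M$. The first fact gives
\[
H^+\le\sum_{j\ge1}\binom nj\frac n{2j}\le\sum_{j\ge0}\binom nj\frac n{j+1}\le2N .
\]
The second gives $H^+\le nN/(2M)$. Apply Theorem~\ref{th:high} with $\bar H=2N\min(1,n/M)$, recalling that $l=n\eta/(1-\eta)$.
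\end{proof}

For an adjacent pair and fixed $\delta$ the running time is $\Ord(\sqrt N)$. Theorems~\ref{th:CG} and \ref{th:CA} also hold on the hypercube without change.

\section{Conclusions}\label{sec:con}

Exceptional configurations I and II are indeed caused by particular coins, as proposed in ref.~\cite{giri}. The coin $\mathcal C_G$ finds them, and all other configurations, with probability arbitrarily close to one. Exceptional configurations III cannot be removed by a change of coin. For them, no general coin reaches constant success probability in one run of $\HT^{1/2+o(1)}$ steps. The best guarantee after $T$ steps is $\Theta(\log(T/\sqrt H)/\log H)$. It is met by $\mathcal C_A$, and by $\mathcal C_G$ when $T=\Theta(\sqrt H)$.

The upper bound concerns a single run of a time-independent walk, with the diffusion $D_l$ at the unmarked vertices and the same coin at all marked vertices. It does not restrict time-dependent coins, restarts or amplitude amplification. For example, $\Ord(\log H)$ repetitions of the search in Theorem~\ref{th:CG}, with $T=\Theta(\sqrt H)$, succeed with constant probability. The bound is asymptotic, and we have not optimised the constants or the size of the grid.

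It would be interesting to find the leading constant in Corollary~\ref{co:opt}, and to decide whether $\mathcal C_G$ remains optimal when $T\gg\sqrt H$. We also do not know whether the hypercube has exceptional configurations of type III.

\end{document}
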